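\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{condition}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Gn}{\vec{\mathbb{G}}_n}
\newcommand{\Vz}{\mathcal{V}_0}
\newcommand{\pimin}{\pi_{\min}}
\newcommand{\thit}{\tau_{\mathrm{hit}}}
\newcommand{\tcov}{\tau_{\mathrm{cov}}}

\title{A short proof for the minimum stationary value\\ of sparse random directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Perarnau found the polynomial order of the smallest positive stationary probability of the simple random walk on the directed configuration model, when degrees are bounded and out-degrees are at least $2$. We give a short, elementary proof of their theorem under the same hypotheses. We write the exponent as $1+1/\theta$, where $\theta$ solves an explicit equation, and we peel away the vertices of in-degree zero. The lower bound then needs only one sufficiently likely path from each vertex to each recurrent vertex. The upper bound needs only one chain of vertices of in-degree one and the return time formula. We use no large deviation theorem, no coupling with a branching process and no earlier result on the model. The orders of the hitting and cover times follow too.
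\end{abstract}

\section{Introduction}

\subsection{The directed configuration model}

Give each vertex $v\in[n]$ a set of $d_v^-$ \emph{heads} and a set of $d_v^+$ \emph{tails}, where $\sum_v d_v^-=\sum_v d_v^+=m$. Match the tails to the heads by a uniformly random bijection, and read each pair as an edge from the vertex of the tail to the vertex of the head. The resulting multigraph $\Gn$ is the directed configuration model of Cooper and Frieze~\cite{CF}. We write $\delta^\pm$ and $\Delta^\pm$ for the least and greatest values of $d_v^\pm$.

The stationary distribution $\pi$ of the simple random walk on $\Gn$ is in general not determined by the degrees. Bordenave, Caputo and Salez~\cite{BCS1} described its typical values and asked about the extreme ones. For bounded degrees with $\delta^\pm\ge2$, Caputo and Quattropani~\cite{CQ} proved that every value is within a polylogarithmic factor of $1/n$. Smaller in-degrees change the picture. In the random $r$-out digraph, Addario-Berry, Balle and Perarnau~\cite{ABP} found positive values that are polynomially smaller than $1/n$. Cai and Perarnau~\cite{CP} then determined the exponent for all bounded degree sequences with $\delta^+\ge2$.

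The proof in~\cite{CP} is the only earlier one we know. It studies marked branching processes conditioned to stay small, by spine decompositions and Cram\'er's theorem, and couples them to the graph. It then uses a truncated martingale and a concentration inequality for random permutations. It also imports estimates on distances, on trajectories near the entropic time and on $\max_v\pi(v)$. The purpose of this paper is to prove the same theorem without these tools.

\subsection{Notation and results}

Assume that $\delta^+\ge2$ and $\Delta^\pm\le M$, where $M$ is fixed. In particular $m\ge2n$. Let $n_{k,\ell}$ count the vertices with in-degree $k$ and out-degree $\ell$, and set
\[
p_{k,\ell}=\frac{\ell\,n_{k,\ell}}{m},\qquad g(x)=\sum_{k,\ell}p_{k,\ell}\,x^k ,
\]
with $0^0=1$. We have $g(1)=1$ and $g'(1)=\frac1m\sum_v d_v^-d_v^+\ge2$. So $g$ is strictly convex on $[0,1]$, it has exactly one fixed point $q\in[0,1)$, and
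\begin{equation}\label{eq:g}
g(x)>x\ \text{ on }[0,q),\qquad g(x)<x\ \text{ on }(q,1),\qquad g'(q)<1 .
\end{equation}
Define
\begin{equation}\label{eq:r}
r_\ell=\sum_{k\ge1}k\,q^{k-1}p_{k,\ell}\quad(2\le\ell\le M),\qquad \hat\nu^-=\sum_\ell r_\ell=g'(q)<1 .
\end{equation}
If $\hat\nu^->0$, let $Z$ equal $\log\ell$ with probability $r_\ell/\hat\nu^-$, put
\[
\hat H^-=\E Z,\qquad I(z)=\sup_{x\in\mathbb R}\bigl\{xz-\log\E e^{xZ}\bigr\},\qquad
\phi(a)=\frac{|\log\hat\nu^-|+I(a\hat H^-)}{a},
\]
and let $a_0$ minimise $\phi$ on $(0,\infty)$. If $\hat\nu^-=0$, the ratio $\hat H^-/\phi(a_0)$ is read as $0$. These are the parameters of~\cite{CP}, where $q$ is written $1-s^-$. They depend on $n$ and need not converge.

The simple random walk moves along a uniformly chosen out-edge at each step. Let $P$ be its transition matrix. As in~\cite{CP}, we say that it has a \emph{unique stationary distribution} $\pi$ if $P^t(u,v)\to\pi(v)$ for all $u,v$ as $t\to\infty$. The least positive value of $\pi$ is then denoted by $\pimin$. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$.

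\begin{thm}[Cai and Perarnau~\cite{CP}]\label{thm:main}
Let $\delta^+\ge2$ and $\Delta^\pm\le M$, and fix $\varepsilon>0$. Whp the walk on $\Gn$ has a unique stationary distribution, and
\[
n^{-(1+\hat H^-/\phi(a_0))-\varepsilon}\le\pimin\le n^{-(1+\hat H^-/\phi(a_0))+\varepsilon}.
\]
\end{thm}

We work with another form of the exponent. For a nonzero vector $r=(r_2,\dots,r_M)$ of nonnegative numbers with sum less than $1$, let $\theta(r)>0$ be the unique solution of
\begin{equation}\label{eq:theta}
\sum_{\ell=2}^M r_\ell\,\ell^{\,\theta}=1 ,
\end{equation}
and put $\theta(0)=\infty$. Lemma~\ref{lem:exp} shows that $\hat H^-/\phi(a_0)=1/\theta(r)$ for the vector in~\eqref{eq:r}.

\begin{rem}[The exponent]
Equation~\eqref{eq:theta} is known from the smoothing transform. By work of Liu~\cite{Liu} and Hu~\cite{Hu}, the corresponding fixed point $W$ has $\Prob(0<W<x)$ of order $x^\theta$ as $x\to0$. The theorem thus agrees with the heuristic in~\cite{CQ}, which treats the numbers $n\pi(v)$ as independent samples from their limit law. Our proof does not use these results.
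\end{rem}

Let $\thit$ be the largest expected time to reach a given vertex of the support of $\pi$, over all targets and starting vertices. Let $\tcov$ be the largest expected time to visit the whole support, over all starting vertices. The second theorem of~\cite{CP} also follows from our argument.

\begin{thm}[Cai and Perarnau~\cite{CP}]\label{thm:hit}
In the setting of Theorem~\ref{thm:main}, whp
\[
n^{1+\hat H^-/\phi(a_0)-\varepsilon}\le\thit\le\tcov\le n^{1+\hat H^-/\phi(a_0)+\varepsilon}.
\]
\end{thm}

We use two textbook facts about finite Markov chains (see~\cite{LP}). Suppose that a chain has exactly one closed communicating class, and that this class is aperiodic. First, the chain has a unique stationary distribution in the above sense, whose support is that class. Second, for $y$ in the class, the first return time $\tau_y^+$ of the chain started at $y$ satisfies Kac's formula
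\begin{equation}\label{eq:kac}
\pi(y)=1/\mathbf E_y[\tau_y^+].
\end{equation}
The symbols $\mathbf P_y$ and $\mathbf E_y$ refer to the walk on a fixed graph.

\section{Outline of the proof}

In Section~\ref{sec:red} we repeatedly delete vertices of in-degree zero. What remains is again a configuration model, and in it $r_\ell$ is asymptotically the proportion of tails at vertices with degrees $(1,\ell)$. So we may assume that $\delta^-\ge1$. In-neighbourhoods then have no dead ends, and there is no need to condition on their survival.

The weight of a path is the probability that the walk follows it. For the lower bound, it is enough to find \emph{one} path of weight at least $n^{-1-1/\theta-\varepsilon}$ from each vertex $u$ to each recurrent vertex $v$. Section~\ref{sec:explore} builds its two halves. Going forward from $u$, we find $\Omega(n/\log^3n)$ tails of weight at least $1/n$. Going backward from $v$, we find $\Omega(\log^5n)$ heads of weight at least $n^{-1/\theta-\varepsilon}$. If the backward search failed, its tree would have few leaves, and so would contain a path of small weight that branches only $O(\log\log n)$ times. A first moment count excludes such paths. Section~\ref{sec:stat} joins the two halves by an edge.

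For the upper bound we search for a chain of vertices of in-degree one with weight at most $n^{-1/\theta+\varepsilon}$, fed by a vertex $y$. When the search ends, no in-edge of $y$ has been revealed. The walk from $y$ is therefore unlikely to return in $o(n)$ steps, and~\eqref{eq:kac} gives $\pi(y)\le n^{-1+o(1)}$. This replaces the bound on $\max_v\pi(v)$.

Several ideas come from earlier work. The analysis of peeling by independent labels is that of Janson and Luczak~\cite{JL}. For trees, the removal of dead ends and the tilting of single-child chains both appear in Hu~\cite{Hu}. The link between $\pimin$, the diameter and thin in-neighbourhoods is due to~\cite{ABP} for constant out-degree, and our lower bound is a weighted version of it. Growing a path from both ends goes back to Bollob\'as and Fernandez de la Vega~\cite{BF}; see Amini and Lelarge~\cite{AL} for weighted diameters. Exploring the heaviest tail first, bounding the weight lost in collisions, and generating the graph along the walk are techniques of Bordenave, Caputo and Salez~\cite{BCS1,BCS2}. Whatever we need from these sources is proved below.

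\section{Reduction to positive in-degrees}\label{sec:red}

\subsection{The exponent}

\begin{lemma}\label{lem:exp}
The function $r\mapsto1/\theta(r)$ is continuous. For the vector in~\eqref{eq:r}, we have $\hat H^-/\phi(a_0)=1/\theta(r)$.
\end{lemma}

\begin{proof}
The sum $\sum_\ell r_\ell\ell^\alpha$ is less than $1$ exactly when $\alpha<\theta(r)$, and greater than $1$ exactly when $\alpha>\theta(r)$. For fixed $\alpha$, each of these strict inequalities persists under small changes of $r$. This gives continuity.

If $\hat\nu^-=0$, both sides of the identity vanish. Otherwise write $\theta=\theta(r)$ and $K(x)=\log\E e^{xZ}$. Then $K(\theta)=|\log\hat\nu^-|$ by~\eqref{eq:theta}, so
\[
|\log\hat\nu^-|+I(z)\ge\theta z\qquad\text{for all }z.
\]
Since $K$ is convex, equality holds at $z=K'(\theta)>0$. Taking $z=a\hat H^-$ shows that $\min\phi=\theta\hat H^-$.
\end{proof}

\subsection{The core}

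Begin with no half-edge paired. Call a vertex \emph{dead} if all its heads are paired; at first these are the vertices of in-degree zero. While some dead vertex has an unpaired tail, pair the first such tail with a uniformly random unpaired head. The vertices that are not dead at the end form the \emph{core}.

Each core vertex has all its tails and at least one head unpaired, and these are the only unpaired half-edges. To complete $\Gn$ we pair them uniformly. So, given the peeling, the core is a directed configuration model with positive in-degrees and unchanged out-degrees. No edge leaves the core. Every edge into a dead vertex comes from a vertex that died earlier, so the walk enters the core within $n$ steps. Hence, if the walk on the core has a unique stationary distribution, then so does the walk on $\Gn$, with the same $\pimin$.

\begin{lemma}\label{lem:core}
Suppose that $p_{k,\ell}\to\bar p_{k,\ell}$ for all $k,\ell$. Define $\bar g,\bar q,\bar r$ from $\bar p$ as $g,q,r$ were defined from $p$. Then $r\to\bar r$ and $\sum_\ell\bar r_\ell<1$. If the core has $m'$ edges and $n'_{1,\ell}$ vertices with degrees $(1,\ell)$, then
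\[
\frac{m'}{m}\to1-\bar q>0\qquad\text{and}\qquad\frac{\ell\,n'_{1,\ell}}{m'}\to\bar r_\ell\qquad\text{in probability.}
\]
\end{lemma}

\begin{proof}
As $\bar g'(1)\ge2$, the inequalities~\eqref{eq:g} hold for $\bar g$ and $\bar q$ too. Together with $g\to\bar g$, they give $q\to\bar q$. Thus $r\to\bar r$, and $\sum_\ell\bar r_\ell=\bar g'(\bar q)<1$.

Give the heads independent uniform labels in $[0,1]$. We may run the peeling by always choosing the unpaired head with the smallest label. For $x\in[0,1]$, let
\begin{itemize}
\item $S^-(x)$ count the heads with label at most $x$;
\item $S^+(x)$ count the tails at vertices with no head labelled above $x$;
\item $N_\ell(x)$ count the vertices of out-degree $\ell$ with exactly one head labelled above $x$.
\end{itemize}
Each count is a sum of $n$ independent bounded terms. By Chebyshev's inequality,
\[
\frac{S^-(x)}m\to x,\qquad\frac{S^+(x)}m\to\bar g(x),\qquad
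\frac{\ell N_\ell(x)}m\to(1-x)\sum_{k\ge1}kx^{k-1}\bar p_{k,\ell}
\]
in probability. The convergence is uniform in $x$. Indeed, $S^\pm$ are monotone with continuous limits, and $N_\ell$ is the difference of two such counts (at most one head above $x$, and none).

Once the heads with label at most $x$ are paired, the dead vertices have $S^+(x)-S^-(x)$ unpaired tails. So the peeling stops at $\sigma=\min\{x:S^+(x)=S^-(x)\}$, and $S^+>S^-$ on $[0,\sigma)$. By~\eqref{eq:g} for $\bar g$, we get $\sigma\to\bar q$ in probability. Finally, $m'=m-S^-(\sigma)$ and $n'_{1,\ell}=N_\ell(\sigma)$.
\end{proof}

\subsection{The special case}

In the next condition, $n$ may run through any sequence of integers tending to infinity.

\begin{condition}\label{cond}
We have $\delta^-\ge1$, $\delta^+\ge2$ and $\Delta^\pm\le M$. Moreover $p_{1,\ell}\to\bar r_\ell$ for each $\ell$, where $\sum_\ell\bar r_\ell<1$.
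\end{condition}

\begin{prop}\label{prop:special}
Assume Condition~\ref{cond}, let $\theta=\theta(\bar r)$ and fix $\varepsilon>0$. Whp the walk has a unique stationary distribution, and $n^{-1-1/\theta-\varepsilon}\le\pimin\le n^{-1-1/\theta+\varepsilon}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Proposition~\ref{prop:special}]
It suffices to show that every subsequence has a further subsequence along which the theorem holds. By compactness, we may therefore assume that every $p_{k,\ell}$ converges. Then $\hat H^-/\phi(a_0)\to1/\theta(\bar r)<\infty$ by Lemmas~\ref{lem:exp} and~\ref{lem:core}.

By Lemma~\ref{lem:core}, there are $c>0$ and $\varepsilon_n\to0$ such that whp the core has $n'\ge cn$ vertices and $|\ell n'_{1,\ell}/m'-\bar r_\ell|\le\varepsilon_n$ for all $\ell$. Any choice of one such core degree sequence for each $n$ satisfies Condition~\ref{cond}. Choosing the one with the largest failure probability shows that Proposition~\ref{prop:special} holds uniformly over them. Now condition on the peeling and apply the proposition to the core with $\varepsilon/2$. Since $\log n'=\log n+O(1)$, the theorem follows.
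\end{proof}

\section{Exploring the random directed graph}\label{sec:explore}

In this section and the next, Condition~\ref{cond} holds, $\theta=\theta(\bar r)$, $n$ is large and $L=\log_2n$.

A vertex is \emph{branching} if its in-degree is at least $2$. The other vertices have at most $n\le m/2$ heads in total. So at least $m/2$ heads belong to branching vertices, and there are at least $n/M$ such vertices. Let $\Vz$ consist of the branching vertices and all vertices reachable from them.

Paths are directed sequences of edges, and may repeat vertices unless they are called simple. The \emph{weight} of a path is the product of $1/d_x^+$ over its edges $x\to y$. A path of weight at least $w$ has at most $\log_2(1/w)$ edges.

\subsection{The exploration process}

We reveal partners of half-edges one at a time, choosing each half-edge on the basis of what has been seen. Given the revealed pairs, the rest of the pairing is uniform. Suppose that the revealed pairs determine a set $A$ of unrevealed tails and a set $B$ of unrevealed heads. Revealing the partners of $A$ in turn gives
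\begin{equation}\label{eq:join}
\Prob(\text{no edge from $A$ to $B$}\mid\text{revealed pairs})\le(1-|B|/m)^{|A|}\le e^{-|A||B|/m}.
\end{equation}

An \emph{out-exploration} starts with one \emph{discovered} vertex, its root. The unrevealed tails of discovered vertices are \emph{active}. A step reveals the partner of an active tail. If the vertex of that partner was already discovered, the step is a \emph{collision}; otherwise that vertex becomes discovered. An \emph{in-exploration} is defined in the same way, with heads in place of tails. Ties are broken by a fixed order, so each exploration is a function of the pairing.

At most $i$ vertices are discovered before step $i$. Hence, for $i\le n$,
\begin{equation}\label{eq:coll}
\Prob(\text{step $i$ is a collision}\mid\text{earlier steps})\le\frac{Mi}{m-i+1}\le\frac{Mi}{n}.
\end{equation}
The edges revealed in the other steps form a tree on the discovered vertices. In an out-exploration from $u$, the weight of a tail at $x$ is $1/d_x^+$ times the weight of the tree path from $u$ to $x$. In an in-exploration from $v$, the weight of a head at $x$ is the weight of the tree path from $x$ to $v$.

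\subsection{Out-neighbourhoods}

Let $\eta=L^3/n$. From each vertex $u$, run the out-exploration that always uses an active tail of greatest weight, and stops when no active tail has weight at least $\eta$. All tree paths from $u$ then have weight at least $\eta$, and all active tails have weight at least $\eta/M$.

\begin{lemma}\label{lem:out}
Each of these explorations takes at most $n/L^2$ steps. Whp every one of them ends with at least $n/(4L^3)$ active tails.
\end{lemma}

\begin{proof}
Fix $u$, and let $w_1\ge w_2\ge\dots\ge\eta$ be the weights of the tails used. The tails at vertices of depth $j\ge0$ have total weight at most $1$, and each has weight at most $2^{-j-1}$. So the tails used lie at no more than $L$ depths, and $\sum_iw_i\le L$. Hence there are at most $L/\eta=n/L^2$ steps, and $w_i\le b_i:=\min\{1/2,L/i\}$.

Let $X$ be the sum of $w_i$ over the collisions. The other steps preserve the total active weight, which therefore ends at $1-X$. By~\eqref{eq:coll} and successive conditioning,
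\[
\E\bigl[n^{3X/2}\bigr]\le\exp\Bigl(\sum_{i\le n/L^2}\frac{Mi}{n}\bigl(n^{3b_i/2}-1\bigr)\Bigr).
\]
The terms with $i\le L^2$ add up to at most $ML^4n^{-1/4}=o(1)$. For $i>L^2$, convexity gives $n^{3b_i/2}-1=2^{3L^2/(2i)}-1\le2L^2/i$, so these terms add up to at most $2M$. Markov's inequality now yields $\Prob(X>3/4)=O(n^{-9/8})$.

Thus whp, for every $u$, the final active tails have total weight at least $1/4$. Each has weight less than $\eta$, so there are at least $1/(4\eta)$ of them.
\end{proof}

\subsection{In-neighbourhoods}

Fix $\beta>1/\theta$. We first show that a path of small weight must branch often.

\begin{lemma}\label{lem:path}
Whp every simple path with at most $L^2$ edges and at most $6\log_2L$ branching vertices has weight at least $n^{-\beta}$.
\end{lemma}

\begin{proof}
Choose $\alpha\in(1/\beta,\theta)$, and then $z\in(0,1)$ with $\sum_\ell\bar r_\ell\ell^\alpha+zM^{1+\alpha}<1$. Let $h(x)=z(d_x^+)^\alpha$ if $x$ is branching, and $h(x)=(d_x^+)^\alpha$ otherwise. For large $n$,
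\begin{equation}\label{eq:h}
\sum_{x\in[n]}\frac{d_x^-d_x^+}{m}\,h(x)\le\sum_\ell p_{1,\ell}\,\ell^\alpha+zM^{1+\alpha}\le1 .
\end{equation}
A path $x_t\to\dots\to x_0$ that violates the lemma has
\[
\prod_{i=1}^th(x_i)\ge n^{\alpha\beta}z^{6\log_2L}=n^{\alpha\beta-o(1)} .
\]
For distinct vertices $x_0,\dots,x_t$ with $1\le t\le L^2$, the expected number of paths $x_t\to\dots\to x_0$ is
\[
\frac{\prod_{i=1}^td_{x_i}^+d_{x_{i-1}}^-}{m(m-1)\cdots(m-t+1)}\le2d_{x_0}^-\prod_{i=1}^t\frac{d_{x_i}^-d_{x_i}^+}{m},
\]
where we used $d_{x_t}^-\ge1$. Multiply by $\prod_{i=1}^th(x_i)$ and sum over $t$ and the vertices. By~\eqref{eq:h}, the total is at most $2mL^2$. So the expected number of violating paths is at most $2mL^2n^{-\alpha\beta+o(1)}$, which tends to $0$ because $\alpha\beta>1$.
\end{proof}

In an in-exploration, call a head a \emph{leaf} if it is active or was used in a collision. From each vertex $v$, run the in-exploration that always uses an active head of greatest weight. Stop as soon as there are at least $2L^5$ leaves, or no active head has weight at least $n^{-\beta}$. All tree paths to $v$ then have weight at least $n^{-\beta}/M$, and hence $O(L)$ edges.

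\begin{lemma}\label{lem:in}
Whp, for every $v\in\Vz$, this exploration ends with at least $L^5$ active heads.
\end{lemma}

\begin{proof}
Say that a head \emph{carries} a leaf if it is that leaf, or lies on the tree path from the vertex of that leaf to $v$. Different heads of one vertex carry disjoint sets of leaves. Since $\delta^-\ge1$, every head of a discovered vertex carries some leaf. There are at most $2L^5+M$ leaves, each carried by $O(L)$ heads, so the exploration takes $O(L^6)$ steps. By~\eqref{eq:coll}, it has two or more collisions with probability $O(L^{24}/n^2)$. We may thus assume that each of the $n$ explorations has at most one collision, and that the conclusion of Lemma~\ref{lem:path} holds.

Let $v\in\Vz$. If its exploration ends with at least $2L^5$ leaves, we are done, since at most one leaf is inactive. Suppose that it ends with fewer. Then every active head has weight less than $n^{-\beta}$.

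Descend the tree from $v$, choosing one head at each vertex, until the chosen head is a leaf. At the first branching vertex, choose a head that carries no inactive leaf. At each later branching vertex, choose a head that carries the fewest leaves. Each of these later choices at least halves the number of leaves carried. So we meet at most $1+\log_2(2L^5)\le6\log_2L$ branching vertices.

If we meet a branching vertex, the final leaf is active by construction. If we meet none, the tree is a single path of vertices of in-degree one. Its only leaf is again active: otherwise no edge would enter this path from outside, contradicting $v\in\Vz$. In both cases the tree path from the final vertex to $v$ has weight less than $n^{-\beta}$. This contradicts Lemma~\ref{lem:path}.
\end{proof}

\section{Stationary distributions}\label{sec:stat}

We now prove Proposition~\ref{prop:special}.

\subsection{The closed strongly connected component}

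\begin{prop}\label{prop:connect}
Fix $\beta>1/\theta$. Whp, for all $u\in[n]$ and $v\in\Vz$, some path from $u$ to $v$ has weight at least $n^{-1-\beta}$.
\end{prop}

\begin{proof}
Fix $u,v\in[n]$. Run the out-exploration from $u$ and then the in-exploration from $v$, reading off any pair that is already revealed. Let $A$ and $B$ be their final sets of active tails and active heads.

If the explorations share a vertex, or some edge goes from $A$ to $B$, we obtain a path from $u$ to $v$ of weight at least
\[
\frac{\eta}{M}\cdot\frac{n^{-\beta}}{M}\ge n^{-1-\beta}.
\]
If they share no vertex, then $A$ and $B$ are unrevealed, because each exploration reveals only edges between its own vertices. By~\eqref{eq:join} and $m\le Mn$, the probability that $|A|\ge n/(4L^3)$ and $|B|\ge L^5$ but there is no such path is at most $e^{-L^2/(4M)}=o(n^{-2})$. Take a union bound over $u$ and $v$, and apply Lemmas~\ref{lem:out} and~\ref{lem:in}.
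\end{proof}

\begin{prop}\label{prop:unique}
Whp $\Vz$ is the only closed communicating class and is aperiodic. So whp the walk has a unique stationary distribution, with support $\Vz$.
\end{prop}

\begin{proof}
The set $\Vz$ is nonempty and no edge leaves it. By Proposition~\ref{prop:connect}, whp each of its vertices is reachable from every vertex. This makes it the only closed class.

For aperiodicity, fix a branching vertex $u$ and let $k=\lceil n^{2/3}\rceil$. The out-exploration from $u$ has depth at most $L$. By Lemma~\ref{lem:out}, whp it ends with at least $k$ active tails at one common depth. Continue it by revealing the partners of $k$ such tails. Only $o(n)$ vertices are ever discovered. So, given the past, each of these steps discovers a branching vertex with probability at least $1/3$, and is a collision with probability $o(1)$. By comparison with a binomial variable and by Markov's inequality, whp we get at least $0.3k$ new branching vertices and at most $0.05k$ collisions.

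At least $k/4$ of these new vertices then still have an unrevealed head and an unrevealed tail. They all have the same depth $t$. By~\eqref{eq:join} and $k^2/m\to\infty$, whp some edge has both ends among them. Its endpoint is reached from $u$ by paths of lengths $t$ and $t+1$. As $u\in\Vz$, the period of $\Vz$ is $1$.
\end{proof}

\subsection{Lower bound for \texorpdfstring{$\pimin$}{the minimum}}

Fix $\beta>1/\theta$ and let $T=\lceil(1+\beta)L\rceil$. The paths in Proposition~\ref{prop:connect} have at most $T$ edges. So whp every $v\in\Vz$ satisfies
\[
(T+1)\,\pi(v)=\sum_{u\in[n]}\pi(u)\sum_{t=0}^TP^t(u,v)\ge n^{-1-\beta}.
\]
Taking $\beta=1/\theta+\varepsilon/2$ gives the lower bound in Proposition~\ref{prop:special}.

\subsection{Upper bound for \texorpdfstring{$\pimin$}{the minimum}}

Whp $\pimin\le1/|\Vz|\le M/n$, which settles the case $\theta=\infty$. Now let $\theta<\infty$, so that $\Omega(n)$ vertices have in-degree one. Fix $\beta\in(0,1/\theta)$ and $c\in(\beta\theta,1)$.

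\paragraph{Finding a chain.}
Starting with nothing revealed, make up to $\lceil n^c\rceil$ trials, and stop at the first success. A trial begins at an unvisited vertex $x_0$ of in-degree one. It follows in-edges backward, revealing $x_0\leftarrow x_1\leftarrow x_2\leftarrow\cdots$, until the first $t$ with
\[
d_{x_1}^+\cdots d_{x_t}^+\ge n^\beta .
\]
It fails at once if one of $x_1,\dots,x_t$ is branching, or was visited before in this trial or an earlier one. Otherwise it reveals one more edge $x_t\leftarrow y$, and it succeeds if $y$ is a previously unvisited branching vertex.

A trial has $O(L)$ steps, so only $o(n)$ vertices are visited in all. Thus, uniformly over the past, a step reaches an unvisited vertex with degrees $(1,\ell)$ with probability at least $(1-o(1))\bar r_\ell$. It reaches an unvisited branching vertex with probability at least $1/3$.

Let $\mathcal W$ be the set of sequences $(\ell_1,\dots,\ell_t)$ in $\{2,\dots,M\}$ whose running product first reaches $n^\beta$ at the last term. By~\eqref{eq:theta}, the numbers $\bar r_\ell\ell^\theta$ form a probability distribution. An infinite sequence of independent samples from it has exactly one prefix in $\mathcal W$. Every sequence in $\mathcal W$ has product at most $Mn^\beta$, so
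\[
1=\sum_{\mathcal W}\prod_i\bar r_{\ell_i}\ell_i^{\,\theta}\le(Mn^\beta)^\theta\sum_{\mathcal W}\prod_i\bar r_{\ell_i}.
\]
Given the earlier trials, a trial therefore succeeds with probability at least
\[
\tfrac13(1-o(1))^{O(L)}(Mn^\beta)^{-\theta}=n^{-\beta\theta-o(1)} .
\]
Since $c>\beta\theta$, whp some trial succeeds.

\paragraph{The mass entering the chain.}
Condition on the pairs revealed up to the first success. No head of $y$ is among them. Run the walk from $y$ for $\lfloor n/L\rfloor$ steps, revealing the partner of a tail only when the walk needs it. To return to $y$, the walk must reveal a head of $y$. At least $m-o(n)\ge n$ heads are unrevealed throughout, so each step does this with probability at most $M/n$. Hence
\[
\E\bigl[\mathbf P_y(\tau_y^+\le n/L)\bigm|\text{the trials}\bigr]\le M/L .
\]
By Markov's inequality, whp $\mathbf P_y(\tau_y^+\le n/L)\le1/2$, and then $\mathbf E_y[\tau_y^+]\ge n/(2L)$.

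As $y$ is branching, both $y$ and $x_0$ lie in $\Vz$. So Proposition~\ref{prop:unique} and~\eqref{eq:kac} give whp $\pi(x_0)>0$ and $\pi(y)\le2L/n$. Each of $x_0,\dots,x_t$ has exactly one in-edge, so stationarity gives
\[
\pimin\le\pi(x_0)=\frac{\pi(y)}{d_{x_1}^+\cdots d_{x_t}^+\,d_y^+}\le L\,n^{-1-\beta}.
\]
Choosing $\beta>1/\theta-\varepsilon$ completes the proof of Proposition~\ref{prop:special}, and hence of Theorem~\ref{thm:main}.\qed

\section{Applications}

\subsection{Hitting and cover times}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
The deduction is essentially that of~\cite{CP}. Clearly $\thit\le\tcov$. If $\pi(v)=\pimin$, then $1/\pimin=\mathbf E_v[\tau_v^+]\le1+\thit$. So the lower bound follows from Theorem~\ref{thm:main}.

The cover time of $\Gn$ exceeds that of its core by at most $n$. For the upper bound, the reduction in Section~\ref{sec:red} therefore lets us assume Condition~\ref{cond}. Fix $\beta>1/\theta$ and let $T=\lceil(1+\beta)L\rceil$. On the event of Proposition~\ref{prop:connect}, the walk visits a given $v\in\Vz$ within $T$ steps with probability at least $n^{-1-\beta}$, wherever it starts. The probability that it has not covered $\Vz$ after $jT$ steps is then at most $\min\{1,n\exp(-jn^{-1-\beta})\}$. Summing over $j$ gives $\tcov=O(n^{1+\beta}L^2)$, and $\beta$ may be taken arbitrarily close to $1/\theta$.
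\end{proof}

\subsection{Explicit constants}

If every out-degree equals $d$ and $\hat\nu^->0$, then~\eqref{eq:theta} reads $\hat\nu^-d^{\,\theta}=1$. The exponent is then $1+\log d/|\log\hat\nu^-|$.

In the numerical example of~\cite{CP}, the degree pairs $(0,2)$, $(0,3)$, $(5,2)$ and $(5,3)$ are equally frequent. Here $2q=1+q^5$, so $q\approx0.51879$, and~\eqref{eq:theta} becomes
\[
q^4\bigl(2^\theta+\tfrac32\cdot3^\theta\bigr)=1 .
\]
This gives $\theta\approx1.763$ and $1+1/\theta\approx1.567$, matching the value found there by minimising $\phi$.

\begin{thebibliography}{99}

\bibitem{ABP}
L.~Addario-Berry, B.~Balle and G.~Perarnau.
Diameter and stationary distribution of random $r$-out digraphs.
\emph{Electron. J. Combin.}, 27:P3.28, 2020.

\bibitem{AL}
H.~Amini and M.~Lelarge.
The diameter of weighted random graphs.
\emph{Ann. Appl. Probab.}, 25:1686--1727, 2015.

\bibitem{BF}
B.~Bollob\'as and W.~Fernandez de la Vega.
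The diameter of random regular graphs.
\emph{Combinatorica}, 2:125--134, 1982.

\bibitem{BCS1}
C.~Bordenave, P.~Caputo and J.~Salez.
Random walk on sparse random digraphs.
\emph{Probab. Theory Relat. Fields}, 170:933--960, 2018.

\bibitem{BCS2}
C.~Bordenave, P.~Caputo and J.~Salez.
Cutoff at the ``entropic time'' for sparse Markov chains.
\emph{Probab. Theory Relat. Fields}, 173:261--292, 2019.

\bibitem{CP}
X.~S. Cai and G.~Perarnau.
Minimum stationary values of sparse random directed graphs.
arXiv:2010.07246.

\bibitem{CQ}
P.~Caputo and M.~Quattropani.
Stationary distribution and cover time of sparse directed configuration models.
\emph{Probab. Theory Relat. Fields}, 178:1011--1066, 2020.

\bibitem{CF}
C.~Cooper and A.~Frieze.
The size of the largest strongly connected component of a random digraph with a given degree sequence.
\emph{Combin. Probab. Comput.}, 13:319--337, 2004.

\bibitem{Hu}
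Y.~Hu.
How big is the minimum of a branching random walk?
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 52:233--260, 2016.

\bibitem{JL}
S.~Janson and M.~Luczak.
A simple solution to the $k$-core problem.
\emph{Random Structures Algorithms}, 30:50--62, 2007.

\bibitem{LP}
D.~A. Levin and Y.~Peres.
\emph{Markov Chains and Mixing Times}, second edition.
American Mathematical Society, 2017.

\bibitem{Liu}
Q.~Liu.
Asymptotic properties and absolute continuity of laws stable by random weighted mean.
\emph{Stochastic Process. Appl.}, 95:83--107, 2001.

\end{thebibliography}
\end{document}
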